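# A short proof of regularity for the Hessian eigenvalue game, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Han, Parviainen and Ruosteenoja proved an asymptotic Hölder estimate, for every exponent below $1/2$, for the dynamic programming principle associated with $\sum_j\alpha_j\lambda_j(D^2u)=0$, when $\alpha_1,\alpha_n>0$. We give a short, self-contained proof that uses one reflection and one second derivative along a line. The same argument gives the optimal exponent $1$, with an explicit constant independent of the dimension, and needs only one of $\alpha_1,\alpha_n$ to be positive.

## 1. Introduction

Let $n\ge2$ and $\varepsilon>0$, and let $\alpha_1,\dots,\alpha_n\ge0$ have sum $1$. We consider real functions $u$, defined up to distance $\varepsilon$ from a domain $\Omega\subset\mathbb R^n$, that satisfy the dynamic programming principle

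$$
u(x)=\sum_{j=1}^n\alpha_j\inf_{\dim S=j}\ \sup_{v\in S,\ |v|=\varepsilon}\frac{u(x+v)+u(x-v)}2\qquad\text{for all }x\in\Omega. \tag{1}
$$

Here $S$ ranges over linear subspaces of $\mathbb R^n$. Equation (1) comes from a two-player game [3, 1]. It is a discrete version of

$$
\sum_{j=1}^n\alpha_j\lambda_j(D^2u)=0, \tag{2}
$$

where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of the Hessian. We assume no continuity or measurability of $u$. As in the proof in [1], suprema and $L^\infty$ norms are taken pointwise. The balls $B_r\subset B_{2r}$ are open and concentric.

### Known results

The following is the main theorem of Blanc, Han, Parviainen and Ruosteenoja.

**Theorem A** ([1])**.** *Suppose that $\alpha_1,\alpha_n>0$ and $0<\delta<\frac12$. There is $C=C(\delta,\alpha_1,\alpha_n)$ such that, if $u$ satisfies (1) and $B_{2r}\subset\Omega$, then*

$$
|u(x)-u(z)|\le C\|u\|_{L^\infty(B_{2r})}\Big(\frac{|x-z|^\delta}{r^\delta}+\frac{\varepsilon^\delta}{r^\delta}\Big)\qquad\text{for }x,z\in B_r .
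$$

To my knowledge, this is the best previous estimate for (1) in this generality, and the proof in [1] is the only one available. Blanc, Parviainen and Rossi [2] proved asymptotic Lipschitz and $C^{1,\gamma}$ estimates for uniformly elliptic dynamic programming principles. Their ellipticity comes from an average over a ball, which (1) does not contain.

More is known for the differential equation (2). When $\alpha_1,\alpha_n>0$, Hölder estimates are due to Ferrari and Vitolo [6] and, with an explicit exponent at most $1/2$, to Ferrari and Galise [5]. Vitolo [11] obtained a Lipschitz estimate under a condition at infinity. Recently Caneti and Ferrari [4] proved a dimension-free interior Lipschitz estimate under the sharp condition $\alpha_1+\alpha_n>0$, using the theorem on sums and a Schur complement. These results concern continuous viscosity solutions of (2). They do not apply to solutions of (1) at a fixed $\varepsilon$.

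### What is new

We give a simpler proof of Theorem A. It yields the following stronger statement, which is the discrete counterpart of the estimate in [4].

**Theorem B.** *Suppose that $\alpha:=\max\{\alpha_1,\alpha_n\}>0$. If $u$ satisfies (1) and $B_{2r}\subset\Omega$, then*

$$
|u(x)-u(z)|\le\frac{10^6}{\alpha^5}\,\Big(\operatorname*{osc}_{B_{2r}}u\Big)\,\frac{|x-z|+\varepsilon}{r}\qquad\text{for }x,z\in B_r . \tag{3}
$$

To deduce Theorem A, put $s=(|x-z|+\varepsilon)/r$. Since $|u(x)-u(z)|\le\operatorname{osc}_{B_{2r}}u$, we may replace $s$ in (3) by

$$
\min\{1,s\}\le s^\delta\le\frac{|x-z|^\delta+\varepsilon^\delta}{r^\delta}.
$$

Thus Theorem A holds for every $0<\delta\le1$, with $C=2\cdot10^6\alpha^{-5}$.

### The idea

We compare $u$ at two points $x,z$ by pairing each step $v$ at $x$ with a step $w$ at $z$. The separation $h=x-z$ then changes by $\pm(v-w)$. Our barrier is a function of $h$ that is strictly concave in the radial direction, so a radial change gives a gain.

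The classical choice of $w$ is the mirror image of $v$ in $h^\perp$. It gains nothing when $v\perp h$, because then $w=v$. We therefore *tilt the normal of the mirror slightly towards $v$*. The vector $v-w$ then has a definite length, and its direction is still so nearly radial that the barrier is concave along it.

This handles $|h|\ge4\varepsilon$. When $|h|<4\varepsilon$, we simply walk from $z$ to $x$ in four steps.

## 2. Proof of Theorem B

We prove (3) with $\alpha=\alpha_n>0$, which already gives Theorem A. The case $\alpha=\alpha_1$ follows by a change of sign at the end.

Write $\Sigma=\{v\in\mathbb R^n:|v|=\varepsilon\}$ and

$$
\Delta_vf(x)=\frac{f(x+v)+f(x-v)}2-f(x),\qquad 
\Lambda_ju(x)=\inf_{\dim S=j}\ \sup_{v\in S\cap\Sigma}\Delta_vu(x).
$$

Then (1) reads $\sum_j\alpha_j\Lambda_ju=0$, and $\Lambda_nu=\sup_{v\in\Sigma}\Delta_vu$. The barrier is

$$
\varphi(h)=3|h|-|h|^{3/2}.
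$$

It satisfies $|h|\le\varphi(h)\le3|h|$ for $|h|\le4$.

**Lemma 1 (tilted reflection).** *Let $4\varepsilon\le|h|\le1$. For every $v\in\Sigma$ there is $w\in\Sigma$ such that $\Delta_{v-w}\varphi(h)\le-\varepsilon^2/800$.*

*Proof.* Since $\varphi$ is even, we may replace $h$ by $-h$ and assume $v\cdot h\ge0$. Put

$$
t=|h|,\qquad \kappa=\frac{t^{1/4}}{10},\qquad p=\frac ht+\kappa\,\frac v\varepsilon,\qquad \nu=\frac p{|p|}.
$$

Let $w\in\Sigma$ be the mirror image of $v$ in $\nu^\perp$, so that $v-w=\ell\nu$ with $\ell=2v\cdot\nu$. Since $1\le|p|\le2$ and $v\cdot p\ge\kappa\varepsilon$, we have

$$
\kappa\varepsilon\le\ell\le2\varepsilon\le t/2 .
$$

The line $h+\mathbb R\nu$ contains the point $h-tp=-\kappa tv/\varepsilon$. Its distance $d$ from the origin is therefore at most $\kappa t$. For $|s|\le\ell$, the number $\rho=|h+s\nu|=\sqrt{d^2+(s+h\cdot\nu)^2}$ lies in $[t/2,3t/2]$. Hence

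$$
\frac{\partial^2}{\partial s^2}\varphi(h+s\nu)
=\frac{3d^2}{\rho^3}-\frac{3}{4\sqrt\rho}\Big(1+\frac{d^2}{\rho^2}\Big)
\le\frac{24\kappa^2}{t}-\frac1{2\sqrt t}
\le-\frac1{4\sqrt t}.
$$

It follows that

$$
\Delta_{\ell\nu}\varphi(h)\le-\frac{\ell^2}{8\sqrt t}\le-\frac{\kappa^2\varepsilon^2}{8\sqrt t}=-\frac{\varepsilon^2}{800}.\qquad\square
$$

**Lemma 2 (four steps).** *Let $u$ satisfy (1), with $u\ge0$ on $\overline B_{5\varepsilon}(x)\subset\Omega$. If $|x-z|\le4\varepsilon$, then $u(z)\ge\theta u(x)$, where $\theta=(\alpha/2)^4$.*

*Proof.* If $|y-x|\le4\varepsilon$, all values of $u$ that occur in (1) at $y$ are nonnegative. Keeping only the term $j=n$ gives

$$
u(y)\ge\tfrac\alpha2\,u(y+v)\qquad\text{for all }v\in\Sigma .
$$

Since $n\ge2$, every vector of length at most $2\varepsilon$ is a sum of two elements of $\Sigma$. So $z$ can be joined to $x$ by four steps in $\Sigma$, and such a path stays within $4\varepsilon$ of $x$. Apply the inequality to each step. $\square$

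**Proof of (3).** Fix $x_0,z_0\in B_r$. We may assume that $0<\operatorname{osc}_{B_{2r}}u<\infty$, that $|x_0-z_0|<r$ and that $\varepsilon\le r/10$, since otherwise (3) is trivial. Note that $B_r(x_0)\subset B_{2r}$.

Divide $u$ by its oscillation on $B_{2r}$, and translate and dilate so that $x_0=0$ and $r=2$. Then (1) holds in $B:=B_2(0)$, and

$$
\operatorname*{osc}_Bu\le1,\qquad \varepsilon\le\tfrac15,\qquad z_0\in B .
$$

Put $L=1600/\alpha$ and

$$
G(x,z)=u(x)-u(z)-|x|^2-L\varphi(x-z),\qquad M=\sup_{B\times B}G .
$$

Then $0=G(0,0)\le M\le1$. If $|x|\ge1$ or $|x-z|\ge\frac12$, then $G(x,z)\le0$. Now let $|x|<1$ and $|x-z|<\frac12$. All points used in the following two cases lie in $B$.

*Case 1: $|x-z|\ge4\varepsilon$.* Put $E=M-G(x,z)+\varepsilon^2$. For $v,w\in\Sigma$, average the inequalities $G(x+v,z+w)\le M$ and $G(x-v,z-w)\le M$. This gives

$$
\Delta_vu(x)\le\Delta_wu(z)+E+L\,\Delta_{v-w}\varphi(x-z).
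$$

With $w=v$ the last term vanishes, so

$$
\Lambda_ju(x)\le\Lambda_ju(z)+E\qquad\text{for }j<n .
$$

With $w$ from Lemma 1, taking the supremum over $v$ gives

$$
\Lambda_nu(x)\le\Lambda_nu(z)+E-2\varepsilon^2/\alpha .
$$

Multiply these inequalities by the weights $\alpha_j$ and add them. By (1) at $x$ and at $z$, we obtain $0\le E-2\varepsilon^2$. That is,

$$
G(x,z)\le M-\varepsilon^2 .
$$

*Case 2: $|x-z|<4\varepsilon$.* Put $K=M+|x|^2+15L\varepsilon$. Since $G(x,\cdot)\le M$, the function $u-u(x)+K$ is nonnegative on $\overline B_{5\varepsilon}(x)$. It also satisfies (1), so Lemma 2 gives $u(z)-u(x)+K\ge\theta K$. Therefore

$$
G(x,z)\le(1-\theta)K-|x|^2\le(1-\theta)M+15L\varepsilon .
$$

*Conclusion.* Taking the supremum over all $(x,z)\in B\times B$, we find

$$
M\le\max\big\{0,\ M-\varepsilon^2,\ (1-\theta)M+15L\varepsilon\big\}.
$$

This forces $M\le15L\varepsilon/\theta$. The inequality $G(0,z_0)\le M$ now gives

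$$
u(0)-u(z_0)\le3L|z_0|+\frac{15L}{\theta}\,\varepsilon
=\frac{4800}{\alpha}|z_0|+\frac{384000}{\alpha^5}\,\varepsilon
\le\frac{10^6}{\alpha^5}\cdot\frac{|z_0|+\varepsilon}{2}.
$$

Undoing the normalization and exchanging the roles of $x_0$ and $z_0$ proves (3) with $\alpha=\alpha_n$.

Finally, let $\alpha=\alpha_1$. The function $-u$ satisfies (1) with $\sup_S\inf_v$ in place of $\inf_S\sup_v$. A line through the origin meets $\Sigma$ in a pair $\pm v$, so the term $j=1$ is now the supremum over all of $\Sigma$. About the other terms we used only that $\inf_S\sup_v$ preserves order, fixes constants and commutes with adding constants. The same is true of $\sup_S\inf_v$. The proof therefore applies to $-u$, with $j=1$ in the role of $j=n$. $\blacksquare$

## 3. Sharpness

**The exponent.** Affine functions satisfy (1) for every $\varepsilon$. So the estimate of Theorem A fails for every $\delta>1$.

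**The weights.** Suppose that $\alpha_1=\alpha_n=0$, and let $u$ depend only on $x_1$, as in the counterexample for (2) in [4]. Let $2\le j\le n-1$. Every $j$-dimensional subspace contains a vector of $\Sigma$ orthogonal to $e_1$, so $\Lambda_ju\ge0$. Some $j$-dimensional subspace is orthogonal to $e_1$, so $\Lambda_ju\le0$. Thus $u(x)=\operatorname{sign}x_1$ satisfies (1) for every $\varepsilon$, and no asymptotic modulus of continuity exists.

**The dimension.** The assumption $n\ge2$, which is implicit in [1], is necessary. For $n=1$, the function $\cos(2\pi x/\varepsilon)$ satisfies (1) and violates the estimate of Theorem A as $\varepsilon\to0$.

## 4. Comparison with the earlier proof, and credits

The table shows what replaces each part of the proof in [1].

| Proof in [1] | This proof |
|---|---|
| A dynamic programming principle in $\mathbb R^{2n}$ with two coupling rules, balancing the $\lambda_1$ term against the $\lambda_n$ term | One reflection, applied to one term |
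| A Taylor expansion in $2n$ variables with a third-order remainder, used for $\lvert x-z\rvert>N\varepsilon/10$ with $N$ large | An exact second derivative in one variable |
| A correction of the barrier by a step function on $N$ annuli, with heights $C^{2(N-i)}\varepsilon^\delta$ | The four steps of Lemma 2, with no correction |
| The case $\alpha_1=\alpha_n=\frac12$ first, then a second doubled game for general weights | All weights at once |

Doubling the variables with a concave radial barrier and a quadratic localization is the method of Ishii and Lions [7]. Luiro and Parviainen [9] developed it for dynamic programming principles. Reflection coupling goes back to Lindvall and Rogers [8]. The choice $w=v$ for the remaining terms is also made in [1]. Chaining single steps to get a short-range Harnack inequality is a familiar device for tug-of-war games; compare [10].

Profiles of the form $t-ct^{3/2}$ are standard in Lipschitz estimates, and one is used in [4]. The fact that each extreme eigenvalue separately gives a strict gain appears, for matrices, in [4, Lemma 3.1]. Here the tilted reflection of Lemma 1 supplies that gain for finite differences of an arbitrary bounded function. No result from these papers is used in the proof.
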